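# Recovering Rough Covariances from Functional Fragments: Identifiability and Minimax Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a covariance function on the unit square when each curve is measured, with error, only inside a window of length $\delta$. Existing nonparametric solutions need analyticity, or a process that is predictable from a window or Markov across it. All three can fail for a random effect added to a serially correlated process. We show that the covariance is identified whenever each value of the process has a nearby proxy with nearly the same long-range covariances, and we find the sharp accuracy required of the proxies. This one condition covers analytic, linearly predictable, Markov and canonically completed covariances. It also covers time-varying state-space models, totally positive kernels, and arbitrarily warped Matérn and fractional Brownian processes. For state-space covariances of order $p\ge2$ we determine the minimax risk up to constants, jointly in the number $n$ of curves, the number $m$ of measurements per curve, and $\delta$. A closed-form estimator attains it. Uniformly consistent recovery is possible exactly when $n\delta^{4p-2}(\delta+1/m)^{-2}\to\infty$.

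## 1. Introduction

Much of functional data analysis passes through the covariance $r(s,t)$ of a random function $X$ on $[0,1]$. Principal components, regression and curve prediction all need $r$ on the whole unit square. In many longitudinal studies, however, subjects enter at different ages and are followed only briefly. Each curve is then a fragment, seen at a few points of an interval of length $\delta$, and the data bear directly on $r$ only in the band $\mathcal B_\delta=\{(s,t)\in[0,1]^2:|s-t|\le\delta\}$. One would like to know what structure lets the band determine the rest, how accurately the rest can be estimated, and how short the fragments may be.

Descary and Panaretos (2019) showed that smoothness does not identify $r$, and recovered analytic covariances of finite rank by matrix completion. Zhang and Chen (2022) worked with approximately low rank, and Delaigle et al. (2021) with processes that are linearly predictable from a window. Lin et al. (2021) gave an estimator for families known to be identifiable, such as kernels analytic away from the diagonal. Lin and Wang (2022) took the correlation to be parametric. Another line of work assumes a Markov property (Delaigle and Hall, 2016; Zhou and Müller, 2025).

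The most general theory is that of Waghmare and Panaretos (2022). They show that a unique positive definite completion forces the process to be determined by one window. They also construct a canonical completion, which is correct when past and future are uncorrelated given the overlap of adjacent windows. This still excludes the standard longitudinal model of random effects plus serial correlation (Diggle, 1988). A short window does not reveal the random effects, so they continue to link the past to the future.

Here we use a different principle. A window need not predict $X(s)$, nor separate it from the future. It need only contain a *proxy*: a linear combination of its values whose covariances with the future nearly match those of $X(s)$. Theorem 1 shows that proxies identify $r$. Theorem 2 shows that they exist under the analytic, predictable and Markov assumptions above, and in several large classes of rough, nonstationary processes of infinite rank. The union of these classes is identifiable, so one need not know which of them holds.

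We then turn to covariances of the form $r(s,t)=u(s)^\top v(t)$ for $s\le t$, with unknown $\alpha$-smooth functions $u,v$ taking values in $\mathbb R^p$. Theorem 3 shows that, for $p\geq2$ and under a nondegeneracy condition, the minimax integrated squared error has the order
$$
\min\left\{1,\ \frac{\Lambda^2}{n\delta^2}+\Big(\frac{\Lambda}{nm}\Big)^{2\alpha/(2\alpha+1)}\right\},\qquad \Lambda=\frac{\delta+1/m}{\delta^{2p-2}}. \tag{1.1}
$$
Two noisy measurements per curve suffice, whatever the value of $p$. For fixed $\delta$, fragmentation costs only a constant factor.

Several ingredients have antecedents. The identity behind Theorem 1 is of the doubly robust kind used with pairs of bridge functions in causal inference (Kallus et al., 2021; Cui et al., 2024). Completing a band through the ranks of its off-diagonal blocks is classical for matrices (Woerdeman, 1989; Eidelman et al., 2014). Using past and future observations as instruments is the basis of subspace identification (Verhaegen and Yu, 1995; Van Overschee and De Moor, 1996). One of our lower bounds uses moment matching, as in the theory of finite mixtures (Heinrich and Kahn, 2018).

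## 2. Problem Statement and Notation

Let $X$ be a measurable, mean-square continuous process with unknown mean and covariance $r$. For independent copies $X_1,\dots,X_n$ we observe windows $O_i=[S_i,S_i+\delta]$, times $T_{ij}$, and responses
$$
Y_{ij}=X_i(T_{ij})+\varepsilon_{ij}\qquad(i=1,\dots,n;\ j=1,\dots,m),
$$
where $m\ge2$ and $0<\delta\le1$. The $S_i$ are independent and uniform on $[-\delta,1]$, so that all points of $[0,1]$ are covered equally often. For this purpose $X$ is defined on $[-1,2]$. Given the windows, the $T_{ij}$ are independent and uniform on $O_i$. The errors are independent and identically distributed, with mean zero and unknown variance $\sigma^2$. Curves, design and errors are mutually independent. The target is $r$ on $[0,1]^2$, and $\|\cdot\|_{L^2}$ is the norm on that square.

For finite signed measures, write $r(\mu,\nu)=\iint r\,d\mu\,d\nu$. In this notation a point $s$ stands for the unit mass $\iota_s$, a function $f$ stands for $f(x)\,dx$, and vector-valued arguments give matrices.

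In Section 3 and its proofs we restrict $X$ to $[0,1]$ and centre it. Then $\|\cdot\|$ denotes standard deviation, $H(A)$ is the closed linear span of $\{X(x):x\in A\}$, and $P_A$ is the orthogonal projection onto $H(A)$.

## 3. Identifiability

**Definition 1.** Let $\ell,g>0$. A continuous covariance has *forward $(\ell,g)$-proxies* if there is $\eta\in(0,\ell)$ such that, for every $s\in[0,1-\ell-g]$,
$$
\inf\Big\{\big\|P_{[s+g,1]}\{X(s)-Z\}\big\|:\ Z\in H([s+\eta,s+\ell]),\ \|Z\|\le M\Big\}=o(1/M)\qquad(M\to\infty). \tag{3.1}
$$
Backward proxies are forward proxies for $X(1-\cdot)$. The class $\mathcal C(\ell,g)$ consists of the covariances that have both. The proxies are *polynomial*, with constant $N$, if for all such $s$ and all $M\ge N$ an error of at most $NM^{-2}$ is achieved by some $Z=\sum_jc_jX(x_j)$ with $x_j\in[s+\eta,s+\ell]$ and $\sum_j|c_j|\le M$.

The difference $X(s)-Z$ may be large. Only its projection on the future has to be small.

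**Theorem 1.** *If $\ell+g\le\delta$, two members of $\mathcal C(\ell,g)$ that agree on $\mathcal B_\delta$ agree on $[0,1]^2$.*

The accuracy demanded in (3.1) cannot be relaxed.

**Proposition 1.** *For any $\delta<1$ and $\ell,g>0$, there are two distinct continuous covariances that agree on $\mathcal B_\delta$ and satisfy (3.1), in both directions, with $O(1/M)$ in place of $o(1/M)$.*

To describe the scope of Theorem 1 we introduce three classes.

First, call $r$ *Markov of range $\rho$* if $X(s)-P_JX(s)$ is orthogonal to $X(t)$ whenever a closed interval $J$ of length $\rho$ lies strictly between $s$ and $t$. Gaussian Markov processes have this property for every $\rho>0$. So do covariances analytic on $(0,1)^2$, since then $H(J)=H([0,1])$. Waghmare and Panaretos (2022, §§3–5) prove that the canonical completion from a union of overlapping diagonal squares is Markov for the graph those squares define. It is therefore Markov of range $\rho$ if the squares have sides at most $\rho$. They also prove that unique completions from such domains, including the linearly predictable ones, are canonical.

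Second, say that $r$ has *order $p$* if
$$
r(s,t)=u(s)^\top v(t)\qquad(s\le t) \tag{3.2}
$$
for continuous $\mathbb R^p$-valued $u$ and $v$. Call it *regular* if the components of $u$, and also those of $v$, are linearly independent on every subinterval.

Rank $p$ is the case $u=v$. Nondegenerate Gaussian Markov processes have $p=1$, and orders add when independent processes are added. More generally, let $X(t)=c(t)^\top Z(t)$, where $Z$ solves a $p$-dimensional linear stochastic differential equation with time-varying coefficients, fundamental matrix $\Phi$ and variance $\Pi$. Then (3.2) holds with $u=\Phi^{-1}\Pi c$ and $v=\Phi^\top c$. When $\Pi$ is invertible, regularity holds for a residual set of continuous $c$, because independence on each rational interval is an open dense condition.

Third, say that $r$ has *analytic predictors* if both $X$ and $X(1-\cdot)$ have the following property. For each $g>0$ there is $C$ such that, for all $s\le1-g$, the map $x\mapsto P_{[s+g,1]}X(x)$ is smooth on $[s,s+g/2]$, and its $k$th derivative has norm at most $C^{k+1}k!$ for every $k$.

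**Theorem 2.** *Let $r$ be a continuous covariance.*

(a) *If $r$ is Markov of range $\rho$, then $r\in\mathcal C(\ell,g)$ for all $\ell>\rho$ and $g>0$.*

(b) *Suppose that $r$ is totally positive, in the sense that $\det\{r(x_i,y_j)\}\ge0$ for all increasing sequences $x,y$ of equal length, with strict inequality when $x=y$. Then $r$ is Markov of every positive range.*

(c) *If $r$ is regular of finite order, it has polynomial proxies in both directions for all $\ell,g>0$.*

(d) *The conclusion of* (c) *holds if $r$ has analytic predictors. This class is closed under sums and contains every Matérn covariance and every covariance analytic on the closed square. The conclusion also holds for fractional Brownian motion on a compact subinterval of $(0,\infty)$.*

(e) *Having proxies, or polynomial proxies, for all $\ell,g>0$ is preserved when $X(t)$ is replaced by $a(t)X\{\tau(t)\}$, for any continuous nonvanishing $a$ and any homeomorphism $\tau$ of $[0,1]$.*

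*Consequently the union of all these classes, with $\rho<\delta$ in* (a), *is identifiable from $\mathcal B_\delta$.*

Part (b) gives identifiability from a shape constraint alone. For related Markov properties of stationary processes, see Levinson and McKean (1964). Part (c) covers every covariance simulated by Descary and Panaretos (2019), including the Matérn models they used to examine misspecification. All of these are regular of order at most five.

Part (c) goes strictly beyond canonical completion. Take $r(s,t)=1+e^{-|s-t|}$, a random intercept $\xi$ plus an Ornstein–Uhlenbeck process. For $s<a<b<t$, the partial covariance of $X(s)$ and $X(t)$ given $H([a,b])$ is
$$
(1-e^{s-a})(1-e^{b-t})\,\|\xi-P_{[a,b]}\xi\|^2=\frac{(1-e^{s-a})(1-e^{b-t})}{2+(b-a)/2}>0 .
$$
An estimator of the canonical completion therefore converges to the wrong kernel.

Polynomial proxies also make the extrapolation stable. For integers $N\ge3$, let $\mathcal E_N$ consist of the covariances bounded by $N$ that have polynomial $(\delta/2,\delta/2)$-proxies in both directions, with constant $N$ and $\eta=\delta/N$. These classes increase with $N$.

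**Proposition 2.** *For $r_1,r_2\in\mathcal E_N$ and $\theta=3^{-\lceil N/\delta\rceil}$,*
$$
\sup_{[0,1]^2}|r_1-r_2|\le C_{N,\delta}\sup_{\mathcal B_\delta}|r_1-r_2|^{\theta}.
$$

Suppose that a pilot estimate is uniformly within $\epsilon_n$ of $r$ on the band. Take the least $N$ for which some member of $\mathcal E_N$ is within $\epsilon_n$ of the pilot, and select such a member. Its uniform error on $[0,1]^2$ is then $O(\epsilon_n^{\theta})$ for some $\theta=\theta(r,\delta)>0$. This holds for every $r$ in (c) or (d), and for their transforms in (e), without knowledge of the model. For finite order we can do much better.

## 4. Estimation of the Covariance Function

Let $K=\lceil c_0/\delta\rceil$ with $c_0\ge4$, put $h=1/K$, and define cells $I_k=[(k-1)h,kh)$ for integer $k$. Fix a bounded function $w=(w^0,\dots,w^{p-1})^\top$ on $[0,1]$. Set $w_k(x)=h^{-1}w(x/h-k+1)$ on $I_k$ and $w_k=0$ elsewhere, and let
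$$
U_k=\int w_ku^\top,\qquad V_k=\int w_kv^\top .
$$
These matrices are not observable. However, under (3.2) and for $x\in I_k$, the quantities
$$
\begin{aligned}
A_k&=r(w_{k-1},w_{k+1})=U_{k-1}V_{k+1}^\top, & a(x)&=r(w_{k+1},x)=V_{k+1}u(x),\\
B_k&=r(w_k,w_{k+1})=U_kV_{k+1}^\top, & b(x)&=r(w_{k-1},x)=U_{k-1}v(x)
\end{aligned}
$$
involve only three adjacent cells. If the $U_k$ and $V_k$ are invertible, then $A_jB_j^{-1}=U_{j-1}U_j^{-1}$, which transfers a proxy from one cell to the next. Telescoping gives, for $s\le t$ with $s\in I_k$ and $t\in I_l$,
$$
r(s,t)=a(s)^\top A_k^{-1}(A_kB_k^{-1})\cdots(A_{l-1}B_{l-1}^{-1})\,b(t). \tag{4.1}
$$
The product of bracketed factors is empty when $l=k$.

To estimate the terms of (4.1), let group $k$, for $k=1,\dots,K$, consist of the subjects with $S_i\in I_{k-2}$. The groups are disjoint, and each window in group $k$ covers $I_{k-1}\cup I_k\cup I_{k+1}$. Put
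$$
\xi_i(f)=\frac{\delta}{m}\sum_{j=1}^mY_{ij}f(T_{ij}).
$$
Divide group $k$, in order of index, into as many disjoint pairs $(i,i')$ as possible. For functions $f_1,f_2$ supported in those three cells and satisfying $f_1f_2=0$, let $\tilde r_k(f_1,f_2)$ be the average over the pairs of
$$
\xi_i(f_1)\Big\{\frac m{m-1}\xi_i(f_2)-\xi_{i'}(f_2)\Big\}. \tag{4.2}
$$
Vector arguments are treated entrywise. The second subject removes the mean, and the disjoint supports remove the error variance.

**Definition 2 (Covariance estimator).** Let $\hat A_k=\tilde r_k(w_{k-1},w_{k+1})$ and $\hat B_k=\tilde r_k(w_k,w_{k+1})$. Divide $I_k$ into $J$ equal pieces, and let $\phi$ run through the orthonormal Legendre polynomials of degree less than $\alpha$ on these pieces. On $I_k$ set
$$
\hat a=\sum_\phi\tilde r_k(w_{k+1},\phi)\,\phi,\qquad \hat b=\sum_\phi\tilde r_k(w_{k-1},\phi)\,\phi .
$$
Define $\hat r$ by substituting these estimates in (4.1) and extending by symmetry. Set $\hat r=0$ if a group has no pair or a required inverse does not exist.

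Let $C^\alpha(L)$ denote the functions on $[-1,2]$ whose derivatives up to order $\lceil\alpha\rceil-1$ are bounded by $L$, the last being Hölder with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $L$.

**Assumption 1.** The covariance satisfies (3.2) on $[-1,2]$, with the components of $u$ and $v$ in $C^\alpha(L)$. The matrices $(u,u',\dots,u^{(p-1)})$ and $(v,v',\dots,v^{(p-1)})$ have smallest singular value at least $1/L$ everywhere. Moreover,
$$
EX(t)^4\le L,\qquad E\{X(t)-X(s)\}^4\le L(t-s)^2,\qquad\sigma^2\le L .
$$

The singular value condition says that all $p$ states are visible in arbitrarily short windows. The moment conditions allow paths as rough as Brownian motion, and no Gaussianity is assumed.

**Theorem 3.** *Let $p\ge2$ and $\alpha\ge p$, and let $L$ exceed a constant depending on $p$ and $\alpha$. Write $R$ for the quantity (1.1). There are $c,C>0$, depending only on $(p,\alpha,L)$, such that for all $n\ge1$, $m\ge2$ and $0<\delta\le1$,*
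$$
cR\le\inf_{\check r}\ \sup\ E\|\check r-r\|_{L^2}^2\le CR .
$$
*The infimum is over all estimators and the supremum is over all laws satisfying Assumption 1.*

*The upper bound is attained by $\hat r$ truncated to $[-L,L]$, with $c_0=c_0(p,\alpha,L)$ sufficiently large, $J=\lceil h(nm/\Lambda)^{1/(2\alpha+1)}\rceil$, and $w^0,\dots,w^{p-1}$ the polynomials of degree less than $p$ satisfying $\int_0^1w^a(x)x^b\,dx=b!\,1(a=b)$ for $0\le b<p$.*

Since $\Lambda\ge1$, the risk tends to zero exactly when $n\delta^{4p-2}(\delta+1/m)^{-2}\to\infty$. With a bounded number of measurements per curve, the critical fragment length is $n^{-1/(4p-2)}$. With $m\ge1/\delta$ it is $n^{-1/(4p-4)}$, and further measurements do not shorten it.

For fixed $\delta$ the rate is $n^{-1}+(nm)^{-2\alpha/(2\alpha+1)}$, the familiar rate for a mean function of one variable. The proof with $\delta=1$ shows that this is also a lower bound when every curve is sampled across all of $[0,1]$.

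## 5. Computation and Choice of the Order

The estimator needs one pass through the data and the inversion of $2K$ matrices of size $p$. No optimisation is involved. Removing the negative eigenvalues of $\hat r$ gives a positive semidefinite kernel without increasing the $L^2$ error.

When $\delta$ is fixed, the order can be selected from the data, and the singular value condition can be dropped. Take $c_0=4$ and proceed as follows.

1. Draw $\vartheta_0,\vartheta_1,\ldots$ independently and uniformly from $[0,1]$, and set $w^a(x)=e^{\vartheta_ax}$.
2. Let $\hat p$ be the largest $q\le\log n$ for which the matrix $\hat A_1$ built from $w^0,\dots,w^{q-1}$ has smallest singular value at least $n^{-1/4}$. If there is none, set $\hat p=1$.
3. Compute $\hat r$ with order $\hat p$ and $J=\lceil h(nm)^{1/(2\alpha+1)}\rceil$.

**Theorem 4.** *Fix $\delta\in(0,1]$ and $\alpha>0$. Let $r$ be regular of some order $p\ge1$ on $[-1,2]$, with the components of $u,v$ in some $C^\alpha(L)$, and let $\sup_tEX(t)^4<\infty$. For almost every $(\vartheta_a)$ and any sequence $m=m_n\ge2$, we have $\Pr(\hat p=p)\to1$ and*
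$$
\|\hat r-r\|_{L^2}^2=O_{\mathbb P}\big\{n^{-1}+(nm)^{-2\alpha/(2\alpha+1)}\big\}.
$$

For comparison, Naepels and Panaretos (2026) treat the Markov case $p=1$ with unfragmented curves. For sparse noisy measurements and $\alpha\le1$, they obtain the squared-error bound $n^{-2\alpha/(2\alpha+3)}$.

## 6. Concluding Remarks

Extrapolation from fragments requires neither rigid sample paths nor the absence of long-range conditional dependence. It is enough that the dependence between past and future leaves a sufficiently strong trace in each window, and Definition 1 measures that trace. When $p$ states carry the dependence, the weakest part of the trace is the term of order $2p-1$ in the lag $t-s$. This is the source of the power $\delta^{4p-2}$ in Theorem 3.

Our matching rates concern finite order $p\geq 2$ and known smoothness. We do not claim that the exponent in Proposition 2 is optimal, and we give no rate for the whole of $\mathcal C(\ell,g)$.

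## Appendix A. Proofs

### A.1. Identifiability

**Proof of Theorem 1.** Let $r_1,r_2$ be the two covariances. Decreasing $\eta$ preserves (3.1), so we may use a single $\eta\le g$ for both kernels and both directions. It suffices to show that agreement on $\mathcal B_d$, with $d\ge\delta$, implies agreement on $\mathcal B_{d+\eta}$.

Let $d<t-s\le d+\eta$, and put $A=[s+\eta,s+\ell]$ and $B=[t-\ell,t-\eta]$. Since $t-s>\ell+g$,
$$
B\cup\{t\}\subset[s+g,1],\qquad A\cup\{s\}\subset[0,t-g],\qquad A\cup B\subset[s+\eta,t-\eta].
$$
For finitely supported measures $\mu$ on $A$ and $\nu$ on $B$,
$$
r_i(s,t)=r_i(\mu,t)+r_i(s,\nu)-r_i(\mu,\nu)+r_i(\iota_s-\mu,\iota_t-\nu). \tag{A.1}
$$
The first three terms on the right use only $\mathcal B_d$, so they are the same for $i=1,2$.

Finite combinations are dense in $H(A)$ and $H(B)$. We can therefore let $\mu$ represent a forward proxy for $s$ under $r_1$, and $\nu$ a backward proxy for $t$ under $r_2$, each of norm at most $M+1$ and with error $o(1/M)$. The variances of $\iota_s-\mu$ and $\iota_t-\nu$ involve only intervals of length $\ell<\delta$. They are thus the same under both kernels, and are $O(M^2)$.

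For $i=1$, the variable represented by $\iota_t-\nu$ lies in $H([s+g,1])$. By the Cauchy–Schwarz inequality, the last term of (A.1) is $o(1/M)\,O(M)=o(1)$. For $i=2$ the same follows by projecting on $H([0,t-g])$. Letting $M\to\infty$ gives $r_1(s,t)=r_2(s,t)$. ∎

**Proof of Theorem 2.** Where the hypotheses are symmetric in time, we treat only forward proxies.

(a) Take $\eta=\min(g,\ell-\rho)/2$, $J=[s+\eta,s+\eta+\rho]$ and $Z=P_JX(s)$. Then $X(s)-Z$ is orthogonal to $H([s+\eta,1])$, so the error is zero.

(b) Let $J$ be a nondegenerate closed interval strictly between $s$ and $t$, where $s<t$. Choose a dense sequence of distinct points in $J$. Let $x$ list the first $k$ of them in increasing order, and let $P_k$ project on the corresponding values of $X$. By the Schur complement formula,
$$
\operatorname{cov}\{X(s)-P_kX(s),X(t)\}=\frac{\det r[(s,x),(t,x)]}{\det r[x,x]}=(-1)^k\,\frac{\det r[(s,x),(x,t)]}{\det r[x,x]} .
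$$
The last fraction is nonnegative, because $(s,x)$ and $(x,t)$ are increasing. The left side therefore alternates in sign. It also converges to $\operatorname{cov}\{X(s)-P_JX(s),X(t)\}$, since $P_k\to P_J$ strongly. The limit must be zero.

(c) Let $\eta=\min(\ell,g)/3$. In each interval $[j\eta,(j+1)\eta]\subset[0,1]$, regularity provides $p$ points at which the values of $u$ form a basis of $\mathbb R^p$. One of these intervals lies in $[s+\eta,s+3\eta]$. Using its points, write $u(s)=\sum_jc_ju(x_j)$. The coefficients are bounded uniformly in $s$, since only finitely many bases occur. By (3.2), $X(s)-\sum_jc_jX(x_j)$ is orthogonal to $X(t)$ for all $t\ge s+g$.

(d) Let $F(x)=P_{[s+g,1]}X(x)$. Choose $\eta$ with $2\eta\le\min(\ell,g/2)$ and $2\eta C\le(4e)^{-2}$. For $k\ge1$, let $c_0,\dots,c_k$ be the Lagrange weights that extrapolate to $s$ from the nodes $x_j=s+\eta+j\eta/k$. Then
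$$
\sum_j|c_j|\le\sum_j\frac{(2k)^k}{j!\,(k-j)!}=\frac{(4k)^k}{k!}\le(4e)^k .
$$
The interpolation remainder formula, applied to the inner product of $F$ with any unit vector, gives
$$
\Big\|F(s)-\sum_jc_jF(x_j)\Big\|\le C(2\eta C)^{k+1}\le C(4e)^{-2(k+1)} .
$$
Choosing $k$ with $(4e)^k\le M<(4e)^{k+1}$ yields polynomial proxies.

For a sum of uncorrelated processes, $H(A)\subset H_1(A)\oplus H_2(A)$. Hence $P_AX(x)=P_A\{P_{1,A}X_1(x)+P_{2,A}X_2(x)\}$, and the derivative bounds add. If $r$ is analytic on the closed square, then $\|X^{(k)}(x)\|^2=\partial_1^k\partial_2^kr(x,x)\le C^{2k+2}(k!)^2$, as required.

A Matérn covariance is that of $X(x)=\int_{-\infty}^xf(x-y)\,dW(y)$, where $f(x)$ is proportional to $x^{\nu-1/2}e^{-\lambda x}$. Projection on $H([0,t-g])$ can be carried out by first restricting this integral to $y\le t-g$. For $x\ge t-g/2$, the $k$th derivative of the restricted integral has norm at most $\|f^{(k)}\|_{L^2(g/2,\infty)}$. Cauchy's estimate on discs of radius $g/4$ bounds this by $C^{k+1}k!$. The other direction follows because a stationary covariance is invariant under time reversal.

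For fractional Brownian motion $B$ of index $H$, use the kernel $(x-y)_+^{H-1/2}-(-y)_+^{H-1/2}$ of Mandelbrot and Van Ness (1968). Its $x$-derivatives of order $k\ge1$ have norm at most $C^{k+1}k!$ in $L^2(-\infty,x-g/2)$. The argument above gives polynomial backward proxies on every compact subinterval of $(0,\infty)$. Forward proxies follow from the proof of (e), since $t^{2H}B(1/t)$ has the same covariance as $B$.

(e) Let $\tau$ be increasing. By compactness, there are $\ell',g'>0$ such that $\tau(s+\ell)-\tau(s)\ge\ell'$ and $\tau(s+g)-\tau(s)\ge g'$ wherever these are defined. Let $\eta'$ serve for $(\ell',g')$, and choose $\eta$ so that $\tau(s+\eta)-\tau(s)\le\eta'$ for all $s$. A proxy for $X\{\tau(s)\}$, multiplied by $a(s)$, is then an $(\ell,g)$-proxy for the new process. Norms, errors and coefficient sums change by bounded factors. A decreasing $\tau$ exchanges the two directions.

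Finally, any two covariances in the union lie in $\mathcal C(\ell,\delta-\ell)$ when $\ell<\delta$ is close enough to $\delta$. Theorem 1 then applies. ∎

**Proof of Proposition 2.** Let $\epsilon_j$ be the supremum of $|r_1-r_2|$ on $\mathcal B_{\delta+j\delta/N}$. Use (A.1) with polynomial proxies. For $M\ge N$ this gives
$$
\epsilon_{j+1}\le3M^2\epsilon_j+2NM^{-2}N^{1/2}(1+M).
$$
If $0<\epsilon_j\le1$, take $M=N\epsilon_j^{-1/3}$ to get $\epsilon_{j+1}\le C_N\epsilon_j^{1/3}$. The same bound holds when $\epsilon_j=0$, by letting $M\to\infty$, and when $\epsilon_j>1$, because $\epsilon_{j+1}\le2N$. Iterate $\lceil N/\delta\rceil$ times. ∎

### A.2. Upper bounds

From here on, $\|\cdot\|$ is the Euclidean or Frobenius norm, $\|Q\|_2=(EQ^2)^{1/2}$ for a random variable $Q$, and $\kappa=\delta+1/m$. Constants do not depend on $n$, $m$ or $\delta$. Note that $c_0\le\delta/h\le c_0+1$. Define
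$$
q(f)=\Big(\int Xf\Big)^2+\frac\delta m\int(X^2+\sigma^2)f^2 .
$$

**Lemma 1.** *Condition on the windows, and suppose that group $k$ has $n_k\ge1$ pairs. Then $\tilde r_k(f_1,f_2)$ is unbiased for $r(f_1,f_2)$. For any finite family of functions $\phi$ in the three cells with $f_1\phi=0$,*
$$
\sum_\phi\operatorname{var}\tilde r_k(f_1,\phi)\le\frac{10}{n_k}\,\|q(f_1)\|_2\,\Big\|\sum_\phi q(\phi)\Big\|_2 .
$$

**Proof.** Fix a subject and condition also on its curve $X$. The pairs $(y_j,z_j)=(\delta Y_jf_1(T_j),\delta Y_jf_2(T_j))$ are independent and identically distributed. They have means $\int Xf_1$ and $\int Xf_2$, and $y_jz_j=0$. Hence
$$
E\{\xi(f_1)\xi(f_2)\mid X\}=(1-1/m)\int Xf_1\int Xf_2 ,
$$
which proves unbiasedness. Also $E\{\xi(f)^2\mid X\}\le q(f)$.

Now expand $(\sum y_j)^2(\sum z_j)^2$. A term vanishes if one of its $y$ factors shares an index with one of its $z$ factors. Each remaining term has conditional expectation $E(y_{j_1}y_{j_2}\mid X)\,E(z_{j_3}z_{j_4}\mid X)$. Such products are nonnegative for every choice of indices, since each factor is a second moment or a squared mean. Restoring the omitted indices gives
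$$
E\{\xi(f_1)^2\xi(f_2)^2\mid X\}\le E\{\xi(f_1)^2\mid X\}\,E\{\xi(f_2)^2\mid X\}\le q(f_1)q(f_2).
$$
So (4.2) has second moment at most $8E\{q(f_1)q(f_2)\}+2Eq(f_1)\,Eq(f_2)$. Sum over $f_2=\phi$ and apply the Cauchy–Schwarz inequality. ∎

**Proof of the upper bound in Theorem 3.** Put $R_1=\Lambda^2/(n\delta^2)$. The truncated estimator has bounded loss. We may therefore assume that $R_1$ is below a small constant, and we may discard events of probability $O(R_1)$.

Each group size is binomial with mean at least $nh/2$. By Chebyshev's inequality, all groups have at least $nh/4$ members, except with probability at most $8K/(nh)\le CR_1$. We condition on windows for which this holds. Since $R_1$ is small, $nh\ge8$, and so $n_k\ge nh/12$.

*Step 1: local bounds.* By Taylor's formula at $x_k=(k-1)h$ and the choice of $w$, row $a$ of $U_k$ is
$$
h^au^{(a)}(x_k)^\top+O(h^p)=h^a\{u^{(a)}(x_k)^\top+O(h)\}.
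$$
The same holds for $V_k$ and $v$. Since $h\le1/c_0$, Assumption 1 shows that both matrices are invertible for large $c_0$, with
$$
\|U_k^{-1}y\|^2+\|V_k^{-1}y\|^2\le C\sum_{a=0}^{p-1}h^{-2a}y_a^2 . \tag{A.2}
$$
Minkowski's inequality gives $\|q(w_k^0)\|_2\le C$. For $a\ge1$ we have $\int w_k^a=0$, so $\int Xw_k^a=\int\{X-X(x_k)\}w_k^a$. The increment condition then gives $\|q(w_k^a)\|_2\le C\kappa$. For the basis on $I_k$, use Bessel's inequality and $\sum_\phi\phi^2\le CJ/h$. Together these yield
$$
\sum_ah^{-2a}\|q(w_k^a)\|_2\le C\Lambda,\qquad\Big\|\sum_\phi q(\phi)\Big\|_2\le Ch(1+J/m). \tag{A.3}
$$

*Step 2: the end factors.* On $I_k$ define $\hat u=V_{k+1}^{-1}\hat a$ and $\hat v=U_{k-1}^{-1}\hat b$. Their means are the projections of $u$ and $v$ on the piecewise polynomials. Apply Lemma 1 with (A.2) and (A.3), and sum over the $K$ cells:
$$
E\int_0^1\big(\|\hat u-u\|^2+\|\hat v-v\|^2\big)\le C\Big\{\Big(\frac hJ\Big)^{2\alpha}+\frac{\Lambda(1+J/m)}{nh}\Big\}\le C\Big\{R_1+\Big(\frac\Lambda{nm}\Big)^{2\alpha/(2\alpha+1)}\Big\}. \tag{A.4}
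$$
The last step uses the choice of $J$ and $\Lambda/(nh)\le CR_1$.

*Step 3: the matrix product.* Define $E_k$ and $F_k$ by
$$
\hat A_k=U_{k-1}(I+E_k)V_{k+1}^\top,\qquad\hat B_k=U_k(I+F_k)V_{k+1}^\top .
$$
The pairs $(E_k,F_k)$ have mean zero and are independent across $k$. Applying (A.2) on both sides, followed by Lemma 1 and (A.3), gives
$$
E\big(\|E_k\|^2+\|F_k\|^2\big)\le\tau:=C\Lambda^2/(nh),\qquad K\tau\le CR_1\le1 .
$$
Let $\Omega_k=\{\|E_k\|\le1/2,\ \|F_k\|\le1/2\}$. By Markov's inequality, $\Omega=\bigcap_k\Omega_k$ fails with probability at most $4K\tau\le CR_1$.

Put $D_k=(E_k-F_k)(I+F_k)^{-1}$ on $\Omega_k$, and $D_k=0$ otherwise. Both on and off $\Omega_k$,
$$
\|D_k\|\le2(\|E_k\|+\|F_k\|),\qquad\|D_k-(E_k-F_k)\|\le C(\|E_k\|^2+\|F_k\|^2).
$$
Thus the $D_k$ are independent, $E\|D_k\|^2\le C\tau$, and $\|ED_k\|\le C\tau$.

Let $Q_{kl}=(I+D_k)\cdots(I+D_{l-1})-I$. Then $Q_{k,l+1}=Q_{kl}+(I+Q_{kl})D_l$, where $D_l$ is independent of $Q_{kl}$. Expanding the square gives
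$$
1+E\|Q_{k,l+1}\|^2\le(1+C\tau)\big(1+E\|Q_{kl}\|^2\big).
$$
Since $Q_{kk}=0$, it follows that $E\|Q_{kl}\|^2\le e^{CK\tau}-1\le CR_1$.

*Step 4: conclusion.* On $\Omega$ we have $\hat A_j\hat B_j^{-1}=U_{j-1}(I+D_j)U_j^{-1}$, so the estimated product telescopes. For $s\le t$ with $s\in I_k$ and $t\in I_l$,
$$
\hat r(s,t)=\hat u(s)^\top G_{kl}\,\hat v(t),\qquad G_{kl}=(I+E_k)^{-1}(I+Q_{kl}), \tag{A.5}
$$
and $\|G_{kl}-I\|\le2(\|E_k\|+\|Q_{kl}\|)$. After truncation, the squared error at $(s,t)$ is at most
$$
C\big\{\|\hat u(s)-u(s)\|^2+\|G_{kl}-I\|^2+\|\hat v(t)-v(t)\|^2\big\}.
$$
Indeed, this follows from (A.5) when all three errors are at most one, and from the truncation otherwise. Integrating and using Steps 2 and 3 completes the proof. ∎

**Proof of Theorem 4.** Fix $k$. The functions $\vartheta\mapsto\int_0^1e^{\vartheta x}u_j(x_k+hx)\,dx$, for $j=1,\dots,p$, are analytic. They are linearly independent, by regularity and uniqueness of Laplace transforms. Hence $\det U_k$ is an analytic function of $(\vartheta_0,\dots,\vartheta_{p-1})$ that does not vanish identically. The same is true of $\det V_k$. For almost every $(\vartheta_a)$, the finitely many $U_k$ and $V_k$ in use are therefore invertible.

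The matrix $A_1$ built from $q$ functions is then invertible for $q=p$ and singular for $q>p$. Lemma 1 shows that each entry is estimated with variance $O(1/n)$, uniformly in the entry and in $m$. The Frobenius error is thus $O_{\mathbb P}(n^{-1/2}\log n)$, simultaneously for all $q\le\log n$. Weyl's inequality gives $\Pr(\hat p=p)\to1$.

It remains to consider the estimator of order $p$. Since $h$ is fixed, (A.2) holds with a constant depending on $r$ and $(\vartheta_a)$. The bounds (A.3) hold with $\Lambda$ replaced by $1$, using only the fourth moments of $X$. So (A.4) holds with $\Lambda=1$, and Step 3 gives $\max_{k\le l}\|G_{kl}-I\|=O_{\mathbb P}(n^{-1/2})$. Now expand (A.5), and bound the $L^2$ norm of each term by the product of the norms of its three factors. ∎

### A.3. The lower bound in Theorem 3

We use centred Gaussian processes, standard normal errors, and the reference covariance
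$$
r_0(s,t)=\sum_{j=1}^pe^{-j|s-t|}.
$$
Here $u_j(s)=e^{js}$ and $v_j(t)=e^{-jt}$. The derivative matrices are rescaled Vandermonde matrices, so Assumption 1 holds with room to spare when $L$ is large. Each alternative $r_0+\Delta$ will satisfy
$$
-r_0/2\preceq\Delta\preceq r_0/2 \tag{A.6}
$$
as quadratic forms. It is therefore a covariance, and it inherits the moment bounds.

*Divergences.* Fix one subject's window $O=[S,S+\delta]$ and times $T_1,\dots,T_m$. Let $\Sigma=\{r_0(T_j,T_l)\}+I$, and define
$$
|f|_\Sigma=\|\Sigma^{-1/2}\{f(T_j)\}\|,\qquad|\Delta|_\Sigma=\|\Sigma^{-1/2}\{\Delta(T_j,T_l)\}\Sigma^{-1/2}\| .
$$
Since $x-\log(1+x)\le x^2$ for $x\ge-1/2$, condition (A.6) bounds this subject's conditional Kullback–Leibler divergence from the reference model by $|\Delta|_\Sigma^2/2$. The law of the design is common to all models. A bound valid for every design can thus be multiplied by $n$ to bound the total divergence.

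For Lipschitz $f$ on $O$, we claim that
$$
|f|_\Sigma^2\le m\sup_Of^2,\qquad|f|_\Sigma^2\le C\Big\{\sup_Of^2+\int_O(f')^2\Big\}. \tag{A.7}
$$
The first bound follows from $\Sigma\succeq I$. For the second, every finitely supported measure $\mu$ satisfies
$$
\|\mu\|_{H^{-1}}^2=\frac1{2\pi}\int\frac{|\hat\mu(\omega)|^2}{1+\omega^2}\,d\omega=\frac12\iint e^{-|s-t|}\,d\mu\,d\mu\le r_0(\mu,\mu). \tag{A.8}
$$
Extend $f$ to $\mathbb R$ by exponential tails, and take $\mu=\sum_jx_j\iota_{T_j}$. Sobolev duality gives $\{\sum_jx_jf(T_j)\}^2\le\|f\|_{H^1}^2\,x^\top\Sigma x$, which proves the second bound. We shall also use $\min(m,1/\delta)\le2/\kappa$.

*The first term.* Consider the map
$$
(c_j,\lambda_j)_{j\le p}\mapsto\Big(\sum_jc_j\lambda_j^k\Big)_{k=0}^{2p-1}.
$$
Its Jacobian is nonsingular at $c_j=1$, $\lambda_j=j$, because a nonzero polynomial of degree less than $2p$ cannot have $p$ double zeros. By the inverse function theorem, there is a smooth curve $\{c_j(\theta),\lambda_j(\theta)\}$ along which the last coordinate increases by $\theta$ and the others stay fixed. Put
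$$
d(x)=\sum_j\big\{c_j(\theta)e^{-\lambda_j(\theta)x}-e^{-jx}\big\},\qquad\Delta(s,t)=d(|t-s|).
$$
For small $\theta>0$, comparison of the spectral densities $\sum_j2c_j\lambda_j/(\lambda_j^2+\omega^2)$ gives (A.6), and Assumption 1 continues to hold.

By construction, $d^{(k)}(0)=0$ for $k\le2p-2$ and $d^{(2p-1)}(0)=-\theta$. Also $|d^{(2p)}|\le C\theta$ on $[0,1]$. Taylor's formula gives $|d(x)|\ge c\theta x^{2p-1}$ on a fixed interval to the right of zero, so $\|\Delta\|_{L^2}\ge c\theta$. It also gives
$$
|d^{(k)}(x)|\le C\theta x^{2p-1-k}\qquad(k=0,1,2).
$$
Since $\Sigma\succeq I$, we obtain $|\Delta|_\Sigma\le Cm\theta\delta^{2p-1}$.

For a bound free of $m$, note that $\Delta$ is twice continuously differentiable because $p\ge2$. Hence
$$
\Delta(s,t)=\Delta(S,t)+\Delta(s,S)+\int_S^s\!\int_S^t\partial_1\partial_2\Delta .
$$
By (A.7), each of the first two terms has norm $|1|_\Sigma\,|\Delta(S,\cdot)|_\Sigma\le C\theta\delta^{2p-3/2}$. Again by (A.7), the operator $z\mapsto\Sigma^{-1/2}(\int_S^{T_j}z)_j$ from $L^2(O)$ to $\mathbb R^m$ has norm at most $C$. The third term therefore has norm at most $C\|\partial_1\partial_2\Delta\|_{L^2(O^2)}\le C\theta\delta^{2p-2}$. Combining the two bounds,
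$$
|\Delta|_\Sigma\le C\theta\delta^{2p-1}\min(m,1/\delta)\le C\theta\delta/\Lambda .
$$
The total divergence is at most $C\theta^2/R_1$. Take $\theta^2$ to be a small multiple of $\min(1,R_1)$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) then gives a risk of at least $c\min(1,R_1)$.

*The second term.* Let $\gamma(x)=e^{-x}(1-e^{-x})^{p-1}1(x>0)$. For smooth $\psi$ supported in $[1/2,1]$, put
$$
G(s,t)=\psi(t)\gamma(t-s),\qquad\Delta_\psi(s,t)=G(s,t)+G(t,s).
$$
Then $r_0+\Delta_\psi$ has the form (3.2), with $u$ unchanged and
$$
v_j(t)=e^{-jt}\Big\{1+(-1)^{j-1}\binom{p-1}{j-1}\psi(t)\Big\}.
$$
The Fourier transform of $\gamma$ is $(p-1)!/\prod_{j=1}^p(j+i\omega)$, whose modulus is at most $C/(1+\omega^2)$. So $\|\gamma*\mu\|_{H^1}\le C\|\mu\|_{H^{-1}}$, and (A.8) gives
$$
|\Delta_\psi(\mu,\mu)|=2\Big|\int\psi\,(\gamma*\mu)\,d\mu\Big|\le C\|\psi\|_{C^1}\,r_0(\mu,\mu).
$$
If $\psi$ has sufficiently small $C^\alpha$ norm, then (A.6) and Assumption 1 both hold, since $\alpha\ge p$.

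For $t\in O$, the function $G(\cdot,t)$ is bounded on $O$ by $\|\psi\|_\infty\delta^{p-1}$ and has Lipschitz constant at most $C\|\psi\|_\infty\delta^{p-2}$ there. Use $\Sigma\succeq I$ in the second variable and (A.7) in the first:
$$
|\Delta_\psi|_\Sigma^2\le4\sum_{l=1}^m|G(\cdot,T_l)|_\Sigma^2\le Cm\|\psi\|_\infty^2\,\delta^{2p-2}\min(m,1/\delta)\le Cm\|\psi\|_\infty^2/\Lambda .
$$
On the other hand, $\|\Delta_\psi\|_{L^2}^2\ge\int\psi^2\int_0^{1/2}\gamma^2$, and $\Delta_\psi$ is linear in $\psi$.

Fix a nonzero smooth function $\varphi$ supported in $(0,1)$, and let $N=\max\{8,\lceil(nm/\Lambda)^{1/(2\alpha+1)}\rceil\}$. For $z\in\{0,1\}^N$, put
$$
\psi_z(t)=\epsilon N^{-\alpha}\sum_{j=1}^Nz_j\,\varphi(2Nt-N-j+1).
$$
These functions are admissible when $\epsilon$ is a small constant. The Varshamov–Gilbert lemma provides a set containing zero and at least $2^{N/8}$ other vectors, with mutual Hamming distances at least $N/8$. The corresponding covariances have squared $L^2$ distances at least $c\epsilon^2N^{-2\alpha}$. Their total divergences from $r_0$ are at most $C\epsilon^2nmN^{-2\alpha}/\Lambda\le C\epsilon^2N$, which is below $(1/16)\log2^{N/8}$ for small $\epsilon$. Fano's bound (Tsybakov, 2009, Theorem 2.5) gives a risk of at least
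$$
cN^{-2\alpha}\ge c'\min\big[1,\{\Lambda/(nm)\}^{2\alpha/(2\alpha+1)}\big].
$$
The larger of the two lower bounds is at least a constant multiple of $R$. ∎

## Appendix B. A Counterexample

**Proof of Proposition 1.** Divide $[0,1]$ into $N\ge7$ equal cells, where $3/N\le\min(\ell,g)$ and $2/N<1-\delta$. Put $\beta=1/(8N)$. Consider centred Gaussian variables $\xi$, $\zeta$ and $\gamma_{ij}$, for $1<i<N$ and $j\ge0$, all of variance one, with
$$
\operatorname{cov}(\xi,\gamma_{ij})=\operatorname{cov}(\zeta,\gamma_{ij})=\beta2^{-j},\qquad\operatorname{cov}(\gamma_{ij},\gamma_{i'j})=\beta(-4)^{-j}\quad(i\ne i').
$$
Let $\operatorname{cov}(\xi,\zeta)=x\in\{0,\beta\}$, and let all other covariances vanish. The off-diagonal entries in each row have absolute sum at most $1/2$. The covariance matrix therefore lies between $I/2$ and $3I/2$, and such variables exist for both values of $x$.

Set $X=\varphi_1\xi+\sum_{i,j}\varphi_{ij}\gamma_{ij}+\varphi_N\zeta$. The coefficient functions are continuous and nonzero, have disjoint supports inside cells $1$, $i$ and $N$ respectively, and satisfy $|\varphi_{ij}|\le2^{-j}$. The two values of $x$ give continuous covariances that differ only between the first and last cells. They therefore agree on $\mathcal B_\delta$.

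Take $\eta=1/N$, and let $s\le1-\ell-g$ lie in cell $i$. Cell $i+2$ is contained in $[s+\eta,s+\ell]$ and is not the last cell. The space $H([s+g,1])$ is spanned by variables from cells beyond $i+2$. Now $X(s)$ is a multiple of a single variable. If that variable is $\gamma_{ij}$, then $\gamma_{i+2,j}$ is an exact proxy for it. If it is $\xi$, take
$$
Z_k=\sum_{j=0}^k(-2)^j\gamma_{3j},\qquad\|Z_k\|\le C2^k .
$$
For $i'>3$, the covariance of $\xi-Z_k$ with $\gamma_{i'j}$ is zero when $j\le k$ and $\beta2^{-j}$ when $j>k$. Its covariance with $\zeta$ is $x-\beta\sum_{j\le k}(-1)^j$. This vanishes for all odd $k$ if $x=0$, and for all even $k$ if $x=\beta$.

For such $k$, the lower bound $I/2$ on the covariance matrix shows that the projection of $\xi-Z_k$ on $H([s+g,1])$ has norm at most $C2^{-k}$. Taking the largest such $k$ allowed by the norm constraint gives (3.1) with $O(1/M)$. The backward direction is symmetric. ∎

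## References

Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. *J. Amer. Statist. Assoc.* **119**.

Delaigle, A. and Hall, P. (2016). Approximating fragmented functional data by segments of Markov chains. *Biometrika* **103**, 779–799.

Delaigle, A., Hall, P., Huang, W. and Kneip, A. (2021). Estimating the covariance of fragmented and other related types of functional data. *J. Amer. Statist. Assoc.* **116**, 1383–1401.

Descary, M.-H. and Panaretos, V. M. (2019). Recovering covariance from functional fragments. *Biometrika* **106**, 145–160.

Diggle, P. J. (1988). An approach to the analysis of repeated measurements. *Biometrics* **44**, 959–971.

Eidelman, Y., Gohberg, I. and Haimovici, I. (2014). *Separable Type Representations of Matrices and Fast Algorithms*, Vol. 1. Birkhäuser.

Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* **46**, 2844–2870.

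Kallus, N. et al. (2021). Causal inference under unmeasured confounding with negative controls: a minimax learning approach. arXiv:2103.14029.

Levinson, N. and McKean, H. P. (1964). Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise. *Acta Math.* **112**, 99–143.

Lin, Z. and Wang, J.-L. (2022). Mean and covariance estimation for functional snippets. *J. Amer. Statist. Assoc.* **117**, 348–360.

Lin, Z., Wang, J.-L. and Zhong, Q. (2021). Basis expansions for functional snippets. *Biometrika* **108**, 709–726.

Mandelbrot, B. B. and Van Ness, J. W. (1968). Fractional Brownian motions, fractional noises and applications. *SIAM Rev.* **10**, 422–437.

Naepels, U. and Panaretos, V. M. (2026). Inference for functional data under Markov constraints. arXiv:2604.18229.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

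Van Overschee, P. and De Moor, B. (1996). *Subspace Identification for Linear Systems*. Kluwer.

Verhaegen, M. and Yu, X. (1995). A class of subspace model identification algorithms to identify periodically and arbitrarily time-varying systems. *Automatica* **31**, 201–216.

Waghmare, K. G. and Panaretos, V. M. (2022). The completion of covariance kernels. *Ann. Statist.* **50**, 3281–3306.

Woerdeman, H. J. (1989). *Matrix and Operator Extensions*. CWI Tract 68.

Zhang, A. R. and Chen, K. (2022). Nonparametric covariance estimation for mixed longitudinal studies, with applications in midlife women's health. *Statist. Sinica* **32**.

Zhou, Y. and Müller, H.-G. (2025). Dynamic modelling of sparse longitudinal data and functional snippets with stochastic differential equations. *J. R. Statist. Soc. B* **87**.
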